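# A SHORT PROOF OF THE GENUS 1 FORMULA FOR FANO COMPLETE INTERSECTIONS

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a new proof of Hu's formula for the one-pointed genus 1 Gromov-Witten invariants of Fano complete intersections in projective spaces. One explicit degeneration and a dimension count compare them with the twisted invariants of projective space, which Givental's formula computes. Neither reduced invariants nor quasimap wall-crossing are used.

## 1 Introduction

Closed formulae for genus 1 Gromov-Witten invariants were found by Zinger for Calabi-Yau hypersurfaces ([Zin08], [Zin09]) and by Popa for Calabi-Yau complete intersections ([Pop13]). Hu [Hu22] carried their method over to the Fano case. We give a short proof of his main formula. Let $h$ denote the hyperplane class.

**Theorem 1.1** (= [Hu22, Theorem 1.3]). *Let $X\subset\mathbb P^{n-1}$ be a smooth complete intersection of multidegree $\mathbf d=(d_1,\dots,d_r)$, $d_k\ge2$, and Fano index $\nu=n-\sum d_k\ge1$. Let $0\le b\le (n-1)/\nu$, and put $p=1+\nu b$ and $\kappa=\frac{n-1}2-\sum_k\frac1{d_k}$. Then*

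$$
\begin{aligned}
\langle h^p\rangle_{1,b}={}&\mathrm{Coeff}_{q^b}\Big\{\frac12AU_p-\frac n{24}(\kappa U_p+B_p)\Big\}+\frac n{24}\big(\tilde c^{(b)}_{p,0}+\kappa\,\tilde c^{(b)}_{p,1}\big)\\
&-\frac{\prod_kd_k}{24}\,\mathrm{Res}_{w=0}\frac{(1+w)^n\big(\tilde c^{(b)}_{p,0}+\tilde c^{(b)}_{p,1}w\big)}{w^{n-r}\prod_k(1+d_kw)}.
\end{aligned}\tag{1}
$$

The numbers $\tilde c^{(\beta)}_{p,l}$, for $0\le l\le p-\nu\beta$, are those of Popa-Zinger [PoZ14]. For every $p\ge0$ they are determined by

$$
\sum_lc^{(\beta)}_{p,l}w^l=\frac{(w+\beta)^p\prod_k\prod_{i=1}^{d_k\beta}(d_kw+i)}{\prod_{j=1}^\beta(w+j)^n},\qquad
\sum_{\beta_1+\beta_2=\beta}\sum_{j=0}^{p-\nu\beta_1}\tilde c^{(\beta_1)}_{p,j}c^{(\beta_2)}_{j,l}=\delta_{\beta,0}\delta_{p,l}.\tag{2}
$$

We collect them in the polynomial $P_p(y,z)=\sum_{\beta,l}\tilde c^{(\beta)}_{p,l}q^\beta z^{p-\nu\beta-l}y^l$. The series $\mu,\Phi_0,\Phi_1$ in $q$, and $L=1+q\mu'$, come from the expansion at $z=0$

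$$
\mathfrak F(z,q):=\sum_{\beta\ge0}q^\beta\frac{\prod_k\prod_{i=1}^{d_k\beta}(d_k+iz)}{\prod_{j=1}^\beta((1+jz)^n-1)}=e^{\mu/z}\big(\Phi_0+z\Phi_1+O(z^2)\big).\tag{3}
$$

Finally,

$$
U_p=P_p(L,0),\qquad B_p=\Big(\partial_zP_p+\frac{q\Phi_0'}{\Phi_0}\partial_yP_p+\frac{qL'}2\partial_y^2P_p\Big)(L,0),
$$

$$
\Theta^{(0)}_p=\Phi_0U_p,\qquad\Theta^{(1)}_p=\Phi_1U_p+\Phi_0B_p,
$$

$$
A=\sum_{a=0}^{n-1-r}\Theta^{(1)}_a\Theta^{(0)}_{n-1-r-a}+\sum_{a=1}^r\Theta^{(1)}_{n-a}\Theta^{(0)}_{n-1-r+a}.
$$

Writing out $U_p$ and $B_p$ turns (1) into Hu's formula term by term, apart from one misprint. The printed formula contains an extra summand $\frac{n\kappa}{24}\mathrm{Coeff}_{q^b}\{1\}$. It affects only $b=0$, and is absent from Hu's own evaluation of that case.

The difficulty is that $H^1(C,f^*\mathcal O(d_k))\ne0$ when $f$ contracts a subcurve of genus 1. Hu deals with this through the hyperplane property of reduced invariants [LZ09], localization on the desingularization of [VZ08], and the standard-versus-reduced formula [Zin08].

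A second method uses quasimaps. Kim-Lho [KL18] treated the Calabi-Yau case in this way. In the work closest to ours, Guo-Zhang-Zhou [GZZ26] compare $X$ with the twisted theory of $\mathbb P^{n-1}$ and deduce the ambient genus 1 Virasoro constraints. (The constraints in all genera are announced in [OAI26].) Their comparison passes through $\epsilon$-wall-crossing ([CK20], [Zho22]) and heavy-light wall-crossing, for each of the two theories.

We prove the comparison we need, Proposition 4.3, directly on stable maps. In a single family, we twist the equations of $X$ once along every rational tail. Components of the special fibre whose genus 1 part has positive degree contribute equally to the two theories, so they need not be computed. The other components contribute zero by dimension, except for one integral over lines when $\nu=1$.

Several ideas are borrowed. Proposition 4.3 is a stable-map form of the one-point comparison in [GZZ26]. The class $\hat h$ in it imitates their light marking, using the line bundle behind the contraction to stable quotients [MOP11]. Our family is in the spirit of the graph construction in [CK20]. Evaluation at roots of unity is taken from [KL18] and [Hu22].

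Section 2 states the results we quote. Sections 3 and 4 prove Theorem 1.1, and Section 5 derives closed forms for $L,\Phi_0,\Phi_1$. Section 6, which is independent, shortens the reduction to one marked point [Hu22, Theorem 1.1]. We do not reprove Hu's separate result on primitive insertions for cubics and intersections of two quadrics.

## 2 Recap of twisted invariants and virtual classes

Write $\mathbb P=\mathbb P^{n-1}$ and $V=\bigoplus\mathcal O(d_k)$, and let $F\in H^0(V)$ define $X$. Put $|\mathbf d|=\sum d_k$, $\mathbf d!=\prod d_k!$ and $\mathbf d^{\mathbf d}=\prod d_k^{d_k}$.

### 2.1 The twisted theory

Let $(\mathbb C^*)^n$ act on $\mathbb P$, with $h$ restricting to $\alpha_i$ and $V$ having weights $d_k\alpha_i$ at the $i$-th fixed point. The diagonal subgroup acts trivially on $\mathbb P$ and with nonzero weights on $V$. Hence the Euler class $\mathbf e(R\pi_*f^*V)$ exists in localized equivariant cohomology. Capping it with the virtual class defines the *twisted theory*, with pairing $\int_{\mathbb P}\gamma\gamma'\mathbf e(V)$.

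After integrating, we always set $\alpha_i=\zeta^i$, where $\zeta$ is a primitive $n$-th root of unity. This is allowed. Indeed, each denominator in the localization formula [GP99] is either some $\alpha_i$, or a nonzero rational linear form in at most three $\alpha_i$ with coefficient sum zero. No such form vanishes, because three points of a circle are not collinear.

### 2.2 Genus 0

In either theory, let $*$ be the small quantum product, let $\phi_a,\phi^a$ be dual bases, and put

$$
S(\gamma)=\gamma+\sum_{\beta>0,\,a}q^\beta\Big\langle\frac{\phi_a}{z-\psi},\gamma\Big\rangle_{0,\beta}\phi^a,\qquad\nabla=h*{}+zq\partial_q,\qquad\nabla_0=h+zq\partial_q.
$$

Set $q_0=\mathbf d!\,q$ if $\nu=1$, and $q_0=0$ otherwise. The quantum differential equation and the mirror theorem [Giv96] say that

$$
\nabla_0S=S\nabla,\qquad S(1)=e^{-q_0/z}I,\qquad I=\sum_\beta q^\beta\frac{\prod_k\prod_{j=1}^{d_k\beta}(d_kh+jz)}{\prod_i\prod_{j=1}^\beta(h-\alpha_i+jz)},\tag{4}
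$$

where $\alpha_i=0$ in the theory of $X$.

### 2.3 Givental's genus 1 formula

Let $\langle\gamma\rangle_1=\sum_bq^b\langle\gamma\rangle_{1,b}$. Let $S_t$ be the operator $S$ at a point $t$ of the big quantum cohomology, so that $z\partial_\gamma S_t(1)=S_t(\gamma)$. Put

$$
\eta_i=\frac{\prod_kd_k\alpha_i}{\prod_{j\ne i}(\alpha_i-\alpha_j)},\qquad\kappa_i=\sum_{j\ne i}\frac1{\alpha_i-\alpha_j}-\sum_k\frac1{d_k\alpha_i}.
$$

**Theorem 2.1** ([Giv98, §§2–4]). *In the twisted theory there are coefficientwise expansions at $z=0$*

$$S_t(\gamma)|_{h=\alpha_i}=e^{u_i/z}\big(R^0_i(\gamma)+zR^1_i(\gamma)+O(z^2)\big),$$

*and at $t=0$*

$$
\langle\gamma\rangle_1^{\rm tw}=\sum_i\Big[\Big(\frac{\eta_i}2\sum_aR^1_i(\phi_a)R^0_i(\phi^a)-\frac{\kappa_i}{24}\Big)\partial_\gamma u_i-\frac1{24}\partial_\gamma\log R^0_i(1)\Big].\tag{5}
$$

Givental states this for concave bundles. These correspond to twists by $\prod_k\mathbf e(R\pi_*f^*\mathcal O(a_k))^{m_k}$ with $a_k,m_k<0$, an extra fibre weight $\chi$, and the corresponding $\eta_i,\kappa_i$. Our case follows formally. Dividing the twisting class by its leading power of $\chi$ only rescales $q$ and the pairing, which preserves the statement. By Grothendieck-Riemann-Roch, each coefficient in $q,t,\chi^{-1}$ of the asserted identities is then polynomial in the integers $a_k,m_k$. So the identities hold for $a_k=d_k$, $m_k=1$. Their coefficients in $q,t$ are rational in $\chi$, and we set $\chi=0$.

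### 2.4 Virtual classes

We use four standard facts.

- **(V1)** A derived structure whose relative tangent complex has amplitude $[0,1]$ induces a relative perfect obstruction theory, compatibly with base change [STV15].
- **(V2)** Virtual pullback commutes with Gysin maps and projective pushforward [Man12].
- **(V3)** The virtual class of the zero locus of a section of a vector bundle pushes forward to the Euler class capped with the ambient virtual class [KKP03].
- **(V4)** On a smooth stack, the virtual class is the Euler class of the obstruction bundle [BF97].

## 3 Twisted genus 1 invariants at roots of unity

When an operator is substituted for $y$, powers of $q$ are written to its left.

**Lemma 3.1.** *For $0\le p\le n$, in both theories,*

$$P_p(\nabla+q_0,z)1=h^p,\qquad S(h^p)=e^{-q_0/z}P_p(\nabla_0,z)I.$$

*Proof.* For $X$ we have $\nabla_0^jI=\sum c^{(\beta)}_{j,l}q^\beta h^lz^{j-\nu\beta-l}$. So (2) gives $P_p(\nabla_0,z)I=h^p+O(1/z)$.

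In the twisted theory $h^n=1$, so $(h+jz)^n$ is replaced by $(h+jz)^n-h^n$. This changes only terms $q^\beta h^lz^{p-\nu\beta-l}$ with $\beta\ge1$ and $l\ge n$, which are $O(1/z)$.

Put $\gamma=P_p(\nabla+q_0,z)1$. By (4), $S(\gamma)=e^{-q_0/z}P_p(\nabla_0,z)I=h^p+O(1/z)$. Since $\gamma$ is polynomial in $z$ and $S^{-1}=1+O(1/z)$, we get $\gamma=h^p$. ∎

**Proposition 3.2.** *For $p=1+\nu b\le n$,*

$$\langle h^p\rangle^{\rm tw}_{1,b}=\mathrm{Coeff}_{q^b}\Big\{\frac12AU_p-\frac n{24}(\kappa U_p+B_p)\Big\}.$$

*Proof.* We have $I|_{h=\alpha_i}=\mathfrak F(z/\alpha_i,q/\alpha_i^\nu)$. In particular, (4) and Theorem 2.1 justify the expansion (3). Conjugation by $e^{\mu/z}$ turns $1+zq\partial_q$ into $L+zq\partial_q$, and

$$(L+zq\partial_q)^l=L^l+z\Big(lL^{l-1}q\partial_q+\tbinom l2L^{l-2}qL'\Big)+O(z^2).$$

Lemma 3.1 therefore gives, at $t=0$ and for $0\le a\le n$,

$$R^0_i(h^a)=\alpha_i^a\Theta^{(0)}_a,\qquad R^1_i(h^a)=\alpha_i^{a-1}\Theta^{(1)}_a.$$

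Here and in the rest of the proof, series are evaluated at $q/\alpha_i^\nu$. The first two orders of $z\partial_\gamma S_t(1)=S_t(\gamma)$ yield

$$\partial_{h^p}u_i=\alpha_i^pU_p,\qquad\partial_{h^p}\log R^0_i(1)=\alpha_i^{p-1}B_p.$$

In the basis $1,\dots,h^{n-1}$, the dual of $h^a$ is $h^{a'}/\prod d_k$, where $a+a'\equiv n-1-r\pmod n$. Also $\eta_i=\alpha_i^{r+1}\prod d_k/n$ and $\kappa_i=\kappa/\alpha_i$. Hence the $i$-th summand of (5) is

$$\alpha_i^{p-1}\Big(\frac1{2n}AU_p-\frac1{24}(\kappa U_p+B_p)\Big).$$

As $p-1=\nu b$, its coefficient of $q^b$ is the same for all $n$ values of $i$. ∎

## 4 The difference between twisted and standard invariants

Let $\mathfrak M$ be the smooth Artin stack of one-pointed prestable genus 1 curves with nonnegative degrees on their components, of total $b$. We require every smooth rational component of degree 0 to have at least three special points.

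A separating node $e$ cuts a curve into an *inner side* of genus 1 and a *tail* of genus 0. Since there is only one marking, the degree $\beta_e$ of the tail is positive. Locally on $\mathfrak M$, the smoothing parameters $t_e$ are part of a coordinate system. The tails over $t_e=0$ form a Cartier divisor $\Delta_e$ in the universal curve.

Write $\int_b^X$ and $\int_b^{\rm tw}$ for integration over one-pointed genus 1 maps of degree $b$ in the two theories. Let $\mathbb E$ be the Hodge line bundle. **In genus 1 integrands and insertions, $z$ stands for $-c_1(\mathbb E)$.** We extend $\langle\ \rangle_1$ linearly over $q$.

### 4.1 A modified hyperplane class

Let $D_\beta$ be the boundary divisor where the marking lies on a tail of degree $\beta$. Define

$$\hat h=\mathrm{ev}^*h+\sum_{\beta\ge1}\beta D_\beta.$$

**Lemma 4.1.** *On $D_\beta$, the class $\hat h$ is the pullback of $\hat h+\beta z$ from the genus 1 factor.*

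*Proof.* The class $\hat h$ is $c_1$ of $f^*\mathcal O(1)\otimes\mathcal O(\sum\beta_e\Delta_e)$ at the marking. This bundle has degree 0 on every component of a tail, so we may evaluate it at the node instead. In terms of the genus 1 factor, the result is

$$\mathrm{ev}^*h-\beta\psi+\sum_{\beta'}(\beta'+\beta)D_{\beta'}.$$

Now use the standard relation $\psi=c_1(\mathbb E)+\sum D_{\beta'}$. ∎

**Lemma 4.2.** *In both theories, for a polynomial $Q(y,z)$ and a cohomology class $\gamma$,*

$$\sum_bq^b\int_bQ(\hat h,z)\,\mathrm{ev}^*\gamma=\langle Q(\nabla,z)\gamma\rangle_1.$$

*Proof.* We use induction on the degree in $y$, the case of degree 0 being the definition. Let $Q=Q_1y$ and write $h*\gamma=\sum_{\beta\ge0}q^\beta\gamma_\beta$. Expand one factor $\hat h$. By Lemma 4.1 and the splitting and divisor axioms, the left side is

$$\sum_{\beta,b}q^{\beta+b}\int_bQ_1(\hat h+\beta z,z)\,\mathrm{ev}^*\gamma_\beta=\sum_\beta\langle q^\beta Q_1(\nabla+\beta z,z)\gamma_\beta\rangle_1.$$

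Since $q^\beta(\nabla+\beta z)=\nabla q^\beta$, this equals $\langle Q_1(\nabla,z)\nabla\gamma\rangle_1$. ∎

For a linear form $\ell$ in $h$ and $z$, put $\delta(\ell)=\int_0^X\ell-\int_0^{\rm tw}\ell$. The next two subsections prove the following comparison.

**Proposition 4.3.** *If $Q\in\mathbb Q[y,z]$ is homogeneous of degree $1+\nu b$, then*

$$\int_b^XQ(\hat h,z)-\int_b^{\rm tw}Q(\hat h,z)=\delta\big(\mathrm{Coeff}_{q^b}\,Q(\nabla_0-q_0,z)1\big).\tag{6}$$

On the right, $h$ is a free variable, and the coefficient is a linear form by homogeneity. For $b=0$ the statement is the definition of $\delta$, so we assume $b\ge1$. The right side is then zero if $\nu\ge2$.

### 4.2 The degeneration

**The base.** Let $s$ be the coordinate on $\mathbb A^1$, and let $\mathfrak B$ be the blow-up of $\mathfrak M\times\mathbb A^1$ along the ideal $\prod_e(t_e,s)$. Locally it is the complete intersection given by $t_es_e=st_e''$ for all $e$, with $[t_e'':s_e]\in\mathbb P^1$. It is flat over $\mathbb A^1$, and locally on it

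$$t_e=t'_et''_e,\qquad s=t'_es_e.$$

The fibre over $s=1$ is $\mathfrak M$. The fibre over $s=0$ is reduced, with equations $t_es_e=0$. A branch of it is given by a set of nodes with $t'_e=0$. At all other nodes $s_e=0$, so $t''_e$ is invertible.

Thus the components are indexed by dual graphs $\tau$ that are trees with one vertex of genus 1, the *root*. Let $E_\tau$ be the fibre product, over the corresponding stratum, of the bundles $\mathbb P(N_e\oplus\mathcal O)$ for the edges $e$ of $\tau$. Here $N_e$ is the smoothing line bundle of $e$. The cycle of the special fibre is the pushforward of $\sum_\tau[E_\tau]/|\mathrm{Aut}\,\tau|$.

**The curve.** Pull the universal curve back to $\mathfrak B$ and blow up $\prod_e(\mathcal I_{\Delta_e},s)$, obtaining $\widetilde C$. Near the node $e$ the original curve is $uv=t'_et''_e$, with $\Delta_e=\{u=0\}$, and $(u,s)=(u,t'_e)$. The blow-up has charts

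$$uu'=t'_e,\qquad vv'=t''_e,\qquad u'v'=1.$$

So $\widetilde C$ is a family of nodal curves. The node $e$ is replaced by an inner node with parameter $t'_e$ and an outer node with parameter $t''_e$. A rational bridge joins them when both parameters vanish.

Call the nodes with parameters $t'_e$, and their tails, *active*. Let $\mathcal W$ be the line bundle of the sum of the active tails, with its canonical section $\sigma$. For $s\ne0$ nothing is active and $\sigma$ trivializes $\mathcal W$.

**The maps.** Put

$$\mathcal M=\overline{\mathcal M}_{1,1}(\mathbb P,b)\times_{\mathfrak M}\mathfrak B,\qquad\mathcal V=f^*V\otimes\mathcal W,\qquad K=R\pi_*\mathcal V.$$

The complex $K$ has rank $|\mathbf d|b$. Give $\mathcal M$ its usual derived structure, and let $\mathcal Z$ be the derived zero locus of the section $\sigma f^*F$ of $K$. Over $s=1$ this is $\overline{\mathcal M}_{1,1}(X,b)$ with its usual obstruction theory.

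A subscript $\tau$ denotes base change to $E_\tau$. Over $E_\tau$, let $C_0\subset\widetilde C$ be the subcurve belonging to the root. All separating nodes of $C_0$, and all nodes attaching it to the rest of $\widetilde C$, are active.

**Lemma 4.4.** *(i) On any tail of a fibre of $\widetilde C$, the bundle $\mathcal V$ has no $H^1$.*

*(ii) If the root of $\tau$ has positive degree, then $K$ is a vector bundle on $\mathcal M_\tau$.*

*Proof.* Suppose a line bundle $\mathcal N$ on a nodal curve has $H^1\neq0$. Take a connected component $Y$ of the support of a nonzero section of $\omega\otimes\mathcal N^{-1}$. We obtain a section of $\omega_Y\otimes\mathcal N^{-1}$ that is nonzero on every component of $Y$. Hence

$$\deg\mathcal N|_Y\le2p_a(Y)-2.$$

We rule this out for the summands of $\mathcal V$. An active node adds $1$ to the degree of $\mathcal W$ on its inner branch and $-1$ on its outer branch. So $\deg\mathcal W|_Y\ge-1$ for every connected $Y$. This excludes $p_a(Y)=0$ and proves (i).

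If $p_a(Y)=1$, then $\deg\mathcal W|_Y$ is the number of active nodes where $Y$ meets the rest of the curve. In case (ii), either $Y$ contains $C_0$, on which $f$ has positive degree, or this number is positive. Either way $\deg\mathcal N|_Y>0$. ∎

**Lemma 4.5.** *The obstruction theory of $\mathcal Z\to\mathfrak B$ is perfect.*

*Proof.* The relative tangent complex is $R\pi_*[f^*T_{\mathbb P}\xrightarrow{\sigma\,dF}\mathcal V]$. On a fibre, its $H^2$ is $H^1$ of the cokernel of $\sigma\,dF$. The closure of $\{\sigma\ne0\}$ maps to $X$, where $dF$ is surjective. So the cokernel is the restriction of $\mathcal V$ to $\{\sigma=0\}$, the disjoint union of the maximal active tails. Apply Lemma 4.4(i) and (V1). ∎

Both $\mathcal Z$ and $\mathcal M$ are proper over $\mathbb A^1$. Writing $Q$ for the pullback of $Q(\hat h,z)$, (V2) gives

$$
\int_b^XQ=\sum_\tau\frac1{|\mathrm{Aut}\,\tau|}\int_{[\mathcal Z_\tau]^{\rm vir}}Q,\qquad
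\int_b^{\rm tw}Q=\sum_\tau\frac1{|\mathrm{Aut}\,\tau|}\int_{[\mathcal M_\tau]^{\rm vir}}Q\,\mathbf e(K).\tag{7}
$$

### 4.3 Contributions of the components

*Proof of Proposition 4.3.* We compare the two sums in (7) term by term.

**Roots of positive degree.** Here $K$ is a vector bundle. The twisted term is therefore a polynomial in the $\alpha_i$, of degree

$$(1+\nu b)+|\mathbf d|b-(nb+1)=0.$$

So it equals its non-equivariant value, which by (V3) is the term for $X$. These terms cancel in the difference.

**Roots of degree 0.** Let the root have $m$ special points. Genus 0 maps to $\mathbb P$ are unobstructed and have smooth evaluation maps. Hence

$$\rho:\mathcal M_\tau\to\overline{\mathcal M}_{1,m}(\mathbb P,0)=\overline{\mathcal M}_{1,m}\times\mathbb P$$

is smooth and proper, and $[\mathcal M_\tau]^{\rm vir}$ is the pullback of the virtual class of the target. Comparing virtual dimensions, $\rho$ has relative dimension $nb+1-m$.

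Let $\mathcal A$ be the pushforward of the restriction of $\mathcal V$ to the tails attached to $C_0$. By Lemma 4.4(i), it is a vector bundle of rank $|\mathbf d|b$. The kernel of this restriction is $f^*V\otimes\mathcal O_{C_0}(\sum\Delta_e)$, where the sum runs over the tails of $C_0$ itself.

The universal holomorphic differential vanishes simply along each such $\Delta_e$ and nowhere else. It therefore identifies $\mathcal O_{C_0}(\sum\Delta_e)$ with $\omega_{C_0}\otimes\mathbb E^\vee$, whose sections are spanned by $\sigma$. Since $f$ is constant on $C_0$, we get

$$K=V-V\otimes\mathbb E^\vee+\mathcal A\quad\text{in K-theory},\qquad\mathcal Z_\tau=\rho^{-1}(\overline{\mathcal M}_{1,m}\times X).$$

Thus $\mathcal Z_\tau$ is smooth, and its obstruction bundle has class $T_X\otimes\mathbb E^\vee+\mathcal A$. Moreover $Q$ is pulled back along $\rho$. This is clear if the marking lies on $C_0$, and follows from Lemma 4.1 otherwise.

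By (V4), in either theory the integral indexed by $\tau$ is the integral of $Q\cdot\rho_*\mathbf e(\mathcal A)$ against that theory's class of $m$-pointed genus 1 maps of degree 0. The class $\rho_*\mathbf e(\mathcal A)$ involves no localization, and has degree

$$|\mathbf d|b-(nb+1-m)=(m-1)-\nu b.$$

Now $m-1$ is the number of unmarked tails attached to the root, so $m-1\le b$. Hence the class vanishes unless $\nu=1$ and $\tau$ consists of a marked root with $b$ tails of degree 1. This proves (6) for $\nu\ge2$.

**The remaining tree for $\nu=1$.** Here $|\mathrm{Aut}\,\tau|=b!$, and $\rho_*\mathbf e(\mathcal A)$ is a number, which we compute on a fibre. The fibre is a product of $b$ copies of $\mathbb P(N\oplus\mathcal O)$ over the $\mathbb P^{n-2}$ of lines through a point.

On one copy, let $\psi=-c_1(N)$ be the hyperplane class of $\mathbb P^{n-2}$, and let $\xi$ be $c_1$ of the tautological subbundle of $N\oplus\mathcal O$. Then

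$$\xi(\xi+\psi)=0,\qquad\int\xi\psi^{n-2}=-1.$$

On the tail, $\mathcal W$ is $\mathcal O(-\text{node})$ tensored with the line bundle of the exceptional divisor $\{t'_e=0\}$, whose class is $\xi$. Filtering sections by their order of vanishing at the node gives the Chern roots $j\psi+\xi$, for $1\le j\le d_k$. Since $|\mathbf d|=n-1$,

$$\int\prod_k\prod_{j=1}^{d_k}(j\psi+\xi)=\mathbf d!\int(\psi+\xi)\psi^{n-2}=-\mathbf d!.$$

So $\rho_*\mathbf e(\mathcal A)=(-\mathbf d!)^b$.

The space $\overline{\mathcal M}_{1,b+1}$ maps birationally to the $b$-th fibre power of the universal curve over $\overline{\mathcal M}_{1,1}$, with the marking as origin. Under this map $\hat h=h+\sum_jO_j$, where $O_j$ is the zero section of the $j$-th factor. As $O_j^2=zO_j$, integration over one factor replaces $Q(y,z)$ by $(Q(y+z,z)-Q(y,z))/z$. The left side of (6) is therefore $\delta$ applied to

$$
\frac{(-\mathbf d!)^b}{b!\,z^b}\sum_{j=0}^b(-1)^{b-j}\binom bjQ(h+jz,z)=\mathrm{Coeff}_{q^b}\big\{e^{q_0/z}Q(\nabla_0,z)e^{-q_0/z}\big\}.
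$$

Since $e^{q_0/z}\nabla_0e^{-q_0/z}=\nabla_0-q_0$, this proves (6). ∎

### 4.4 Proof of Theorem 1.1

Let $Q=\sum q^\beta Q_\beta(y,z)$ be homogeneous of degree $p=1+\nu b$, with $\deg q=\nu$. Apply Lemma 4.2 and Proposition 4.3 to each $Q_\beta$ with $\beta\le b$, in degree $b-\beta$. Summing gives

$$
\mathrm{Coeff}_{q^b}\big\{\langle Q(\nabla,z)1\rangle^X_1-\langle Q(\nabla,z)1\rangle_1^{\rm tw}\big\}=\delta\big(\mathrm{Coeff}_{q^b}\,Q(\nabla_0-q_0,z)1\big).
$$

Choose $Q$ by expanding $P_p(y+q_0,z)$ with the rule $yq=q(y+z)$. Both $\nabla$ and $\nabla_0-q_0$ obey this rule. So $Q(\nabla,z)1=h^p$ by Lemma 3.1, while $Q(\nabla_0-q_0,z)1=P_p(h,z)$. Therefore

$$\langle h^p\rangle^X_{1,b}-\langle h^p\rangle^{\rm tw}_{1,b}=\tilde c^{(b)}_{p,0}\,\delta(z)+\tilde c^{(b)}_{p,1}\,\delta(h).\tag{8}$$

In degree 0 the virtual class for $X$ is $\mathbf e(T_X\otimes\mathbb E^\vee)$. In the twisted theory the $i$-th fixed point contributes $1+\kappa_iz$. Since $\int_{\overline{\mathcal M}_{1,1}}z=-\frac1{24}$,

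$$\delta(z)=\frac1{24}\Big(n-\int_Xc_{n-1-r}(T_X)\Big),\qquad\delta(h)=\frac1{24}\Big(n\kappa-\int_Xh\,c_{n-2-r}(T_X)\Big).$$

Substitute $c(T_X)=(1+h)^n/\prod_k(1+d_kh)$. Then (8) and Proposition 3.2 give (1). ∎

## 5 Closed formulae for the hypergeometric series

The formulae for $L$ and $\Phi_0$ below appear in [Zin14]. Putting the one for $\Phi_1$ over a common denominator gives the expression in [Hu22, §6].

**Proposition 5.1.** *Write $d=|\mathbf d|$ and $Y=(L^n-1)/(d+\nu L^n)$. Then*

$$L=\sum_{k\ge0}\frac{\prod_{i=1}^{k-1}(kd+1-in)}{k!}\Big(\frac{\mathbf d^{\mathbf d}q}n\Big)^k,\qquad\Phi_0=L^{\frac{r+1}2}\Big(\frac n{d+\nu L^n}\Big)^{1/2},$$

$$\frac{\Phi_1}{\Phi_0}=\frac{2\kappa(L-1)+\big(3(r-\nu)^2-n^2+d-\nu-1\big)Y+d\nu(7\nu-d-6r-1)Y^2+5d^2\nu^2Y^3}{24L}.$$

*Proof.* With $\theta=zq\partial_q$, the function $\Psi=q^{1/z}\mathfrak F$ satisfies

$$(\theta^n-1)\Psi=q\prod_k\prod_{i=1}^{d_k}(d_k\theta+iz)\Psi.$$

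Insert (3). The leading order is $L^n-1=\mathbf d^{\mathbf d}qL^d$, and Lagrange inversion gives $L$. The next two orders determine $\Phi_0$ up to a constant factor and $\Phi_1/\Phi_0$ up to an additive constant.

The shift $x\mapsto x+z$ shows that the same equation holds for the formal Laplace expansion at $x=L$ of

$$\int(qz^{-\nu})^{x/z}\frac{\prod_k\Gamma(1+d_kx/z)}{\prod_i\Gamma(1+(x-\zeta^i)/z)}\,dx.$$

By Stirling's formula the integrand is, up to a factor depending only on $z$, $\exp(W_0/z+W_1+zW_2+\cdots)$. Here $W_0'(L)=0$ and

$$g:=-W_0''=\frac{d+\nu x^n}{x(x^n-1)},\quad W_1=\frac12\log\frac{x^r}{x^n-1},\quad W_2=\frac1{12}\Big(\sum_k\frac1{d_kx}-\frac{nx^{n-1}}{x^n-1}\Big).$$

So, up to the two constants, $\Phi_0$ and $\Phi_1/\Phi_0$ are the values at $x=L$ of

$$e^{W_1}g^{-1/2}\qquad\text{and}\qquad W_2+\frac{W_1''+(W_1')^2}{2g}-\frac{W_1'g'}{2g^2}-\frac{g''}{8g^2}+\frac{5(g')^2}{24g^3}.$$

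Expand the latter in $Y=1/(xg)$, and fix the constants by $\Phi_0(0)=1$ and $\Phi_1(0)=0$. ∎

## 6 Invariants with more marked points

The recursion below is Hu's. Induction on the degree makes his symmetric reduction unnecessary.

**Proposition 6.1** (cf. [Hu22, Theorem 1.1]). *Let $\dim X\ge3$. The genus 1 invariants with $k$ primitive insertions are determined by the genus 0 invariants, the genus 1 invariants with fewer primitive insertions, and those with $k$ primitive insertions and at most one ambient insertion.*

*Proof.* We use induction on the degree $b$, and then on the number of ambient insertions. Fix all insertions except two ambient ones, and put $y_{i,j}=\langle h^i,h^j,\dots\rangle_{1,b}$. If $i\le1$ or $j\le1$, the string and divisor equations apply.

Apply Getzler's relation [Get97] to $h^i,h^j,h,h$ together with the fixed insertions. Its terms with a genus 1 vertex are $12\delta_{2,2}-4\delta_{2,3}-2\delta_{2,4}+6\delta_{3,4}$, in Getzler's notation for the strata of $\overline{\mathcal M}_{1,4}$.

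By monodromy invariance, a genus 0 invariant with exactly one primitive insertion vanishes. So a rational branch passes a primitive class to the genus 1 vertex only if it carries one. That vertex thus has at most $k$ primitive insertions, and its invariant is known if its degree is less than $b$.

In the remaining terms all rational vertices have degree 0, so they must be trivalent and give cup products. Modulo known terms, for $i,j\ge1$,

$$y_{2,i+j}+2y_{i+1,j+1}-y_{i,j+2}-y_{i+2,j}\equiv0.$$

Fix $m\ge4$ and put $a_i=y_{i,m-i}$. Then $a_1\equiv0$ and the second differences are $\equiv a_2$. Hence $a_i\equiv\binom i2a_2$ for $1\le i\le m-1$. Since $a_{m-1}=a_1$, all $a_i$ are known. ∎

## References

[BF97] K. Behrend, B. Fantechi, *The intrinsic normal cone*, Invent. Math. 128 (1997).

[CK20] I. Ciocan-Fontanine, B. Kim, *Quasimap wall-crossings and mirror symmetry*, Publ. Math. IHÉS 131 (2020).

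[Get97] E. Getzler, *Intersection theory on $\overline{\mathcal M}_{1,4}$ and elliptic Gromov-Witten invariants*, J. Amer. Math. Soc. 10 (1997).

[Giv96] A. Givental, *Equivariant Gromov-Witten invariants*, Int. Math. Res. Not. (1996).

[Giv98] A. Givental, *Elliptic Gromov-Witten invariants and the generalized mirror conjecture*, in Integrable Systems and Algebraic Geometry, World Scientific, 1998; arXiv:math/9803053.

[GP99] T. Graber, R. Pandharipande, *Localization of virtual classes*, Invent. Math. 135 (1999).

[GZZ26] S. Guo, Q. Zhang, Y. Zhou, *Wall-crossing formula and genus-one Virasoro conjecture for Fano complete intersections*, arXiv:2608.29870.

[Hu22] X. Hu, *On genus 1 Gromov-Witten invariants of Fano complete intersections*, arXiv preprint, March 2022.

[KKP03] B. Kim, A. Kresch, T. Pantev, *Functoriality in intersection theory and a conjecture of Cox, Katz, and Lee*, J. Pure Appl. Algebra 179 (2003).

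[KL18] B. Kim, H. Lho, *Mirror theorem for elliptic quasimap invariants*, Geom. Topol. 22 (2018).

[LZ09] J. Li, A. Zinger, *On the genus-one Gromov-Witten invariants of complete intersections*, J. Differential Geom. 82 (2009).

[Man12] C. Manolache, *Virtual pull-backs*, J. Algebraic Geom. 21 (2012).

[MOP11] A. Marian, D. Oprea, R. Pandharipande, *The moduli space of stable quotients*, Geom. Topol. 15 (2011).

[OAI26] OpenAI, *Virasoro constraints for projective complete intersections*, preprint, September 2026.

[Pop13] A. Popa, *The genus one Gromov-Witten invariants of Calabi-Yau complete intersections*, Trans. Amer. Math. Soc. 365 (2013).

[PoZ14] A. Popa, A. Zinger, *Mirror symmetry for closed, open, and unoriented Gromov-Witten invariants*, Adv. Math. 259 (2014).

[STV15] T. Schürg, B. Toën, G. Vezzosi, *Derived algebraic geometry, determinants of perfect complexes, and applications to obstruction theories for maps and complexes*, J. Reine Angew. Math. 702 (2015).

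[VZ08] R. Vakil, A. Zinger, *A desingularization of the main component of the moduli space of genus-one stable maps into $\mathbb P^n$*, Geom. Topol. 12 (2008).

[Zho22] Y. Zhou, *Quasimap wall-crossing for GIT quotients*, Invent. Math. 227 (2022).

[Zin08] A. Zinger, *Standard versus reduced genus-one Gromov-Witten invariants*, Geom. Topol. 12 (2008).

[Zin09] A. Zinger, *The reduced genus 1 Gromov-Witten invariants of Calabi-Yau hypersurfaces*, J. Amer. Math. Soc. 22 (2009).

[Zin14] A. Zinger, *The genus 0 Gromov-Witten invariants of projective complete intersections*, Geom. Topol. 18 (2014).
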